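\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[A short proof of two theorems of Lutz and Stull]{A short common proof of \\ two projection theorems of Lutz and Stull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{p}}}
\newcommand{\Bd}{\overline{\dim}_{\mathrm{B}}\,}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Tbar}{\overline{T}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract}
Let $K \subset \R^{n}$ be an arbitrary set. Almost every orthogonal projection of $K$ to an $m$-plane has packing dimension at least $\min\{\Hd K,m\}$. If $\Hd K = \Pd K$, then the same bound holds for the Hausdorff dimension of the projection. These theorems are due to Lutz and Stull for $m = 1$, and to Orponen for all $0 < m < n$.

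This note derives both from one short argument: place three summable weights on the centres of a cover of $K$, pick a point of $K$ where their Riesz potential is finite, and multiply the three resulting inequalities. No information theory, $(\delta,s)$-sets or pigeonholing are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this note is to give a short proof of two theorems of Lutz and Stull \cite{LS} on the projections of possibly non-measurable sets, in the general form obtained by Orponen \cite{O}.

Throughout, $0 < m < n$ are integers, $G(n,m)$ is the space of $m$-dimensional subspaces of $\R^{n}$, and $\gamma_{n,m}$ is its rotation invariant probability measure. The orthogonal projection to $V \in G(n,m)$ is denoted $\pi_{V}$. The definitions of Hausdorff dimension $\Hd$ and packing dimension $\Pd$ are recalled in Section \ref{s:prelim}.

The background is the following classical result, proved by Marstrand \cite{Mar} in the plane and by Mattila \cite{Mat75} in higher dimensions.

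\begin{thm}[Marstrand--Mattila]\label{mm}
If $K \subset \R^{n}$ is analytic, then $\Hd \pi_{V}(K) = \min\{\Hd K,m\}$ for $\gamma_{n,m}$ almost every $V \in G(n,m)$.
\end{thm}

Under the continuum hypothesis this fails for general sets, as Davies \cite{D} showed. The next two theorems, which are the subject of this note, nevertheless require no measurability at all.

\begin{thm}\label{thmH}
If $K \subset \R^{n}$ is any set satisfying $\Hd K = \Pd K$, then
\[ \Hd \pi_{V}(K) = \min\{\Hd K,m\} \qquad \text{for $\gamma_{n,m}$ a.e. } V \in G(n,m). \]
\end{thm}

\begin{thm}\label{thmP}
Every set $K \subset \R^{n}$ satisfies
\[ \Pd \pi_{V}(K) \geq \min\{\Hd K,m\} \qquad \text{for $\gamma_{n,m}$ a.e. } V \in G(n,m). \]
\end{thm}

Lutz and Stull proved the case $m = 1$ using Kolmogorov complexity and the point-to-set principle of Lutz and Lutz \cite{LL}. Orponen gave combinatorial proofs for all $m$. He uses three lemmas: a covering lemma of Katz and Tao \cite{KT}, a discretised projection theorem for the large subsets of a $(\delta,s)$-set, and a decomposition into heavy and light cubes. Each theorem then has its own argument for locating a suitable scale. Later, Stull \cite{S} and Fiedler and Jing \cite{FJ} extended Theorem \ref{thmH} to sets with \emph{optimal oracles}, again by information theoretic methods. That larger class is not treated here.

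Below, both theorems are read off from Proposition \ref{prop}. Apart from the definitions, the only facts quoted are the $5r$-covering theorem and the elementary estimate \eqref{geom}. At no extra cost, the argument shows that every set $K \subset \R^{n}$ satisfies
\begin{equation}\label{gap}
\Hd \pi_{V}(K) \geq \min\{\Hd K,m\} - 2(\Pd K - \Hd K)
\end{equation}
for $\gamma_{n,m}$ almost every $V \in G(n,m)$.

\subsection{Notation}
Balls $B(x,r)$ are closed, and $P(r) := \bigcup_{p \in P} B(p,r)$ for a finite set $P$. The cardinality of $P$ is $|P|$. The letter $\delta$ always ranges over the dyadic scales $\Delta := \{1,\tfrac{1}{2},\tfrac{1}{4},\ldots\}$. I write $A \lesssim B$ if $A \leq cB$ for a constant $c$ depending only on $n$.

\subsection{Proof outline}
At each scale $\delta$, try to cover $K$ by $\delta^{-t}$ balls of radius $\delta$, and $\pi_{V}(K)$ by $\delta^{-u}$ such balls. A bound on Hausdorff dimension yields covers which catch each point at infinitely many scales. A bound on packing dimension yields covers which catch each point at all small scales. Each of the two theorems involves one bound of either kind, so every point of $K$ is caught by both covers at infinitely many common scales.

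Let $p$ be the centre of a $\delta$-ball in the cover of $K$. Let $T$ be the number of centres whose projections lie within $4\delta$ of $\pi_{V}(p)$, and let $\Tbar$ be the average of $T$ over $V$. Fix $s < \Hd K$. For almost every $V$, I will find one point $x \in K$ such that, at the common scales, the centre $p$ next to $x$ satisfies
\[ \Tbar \leq C\delta^{\min\{s,m\} - t}, \qquad T/\Tbar \leq C\delta^{s - t}, \qquad 1/T \leq C\delta^{s - u}. \]
The product of the left hand sides is $1$, and this forces $u \geq \min\{s,m\} - 2(t - s)$. All three inequalities follow from the finiteness of a single potential at $x$. Since non-concentration is only needed at this one point, no $(\delta,s)$-set has to be extracted. Since the potential involves all scales at once, no scale has to be pigeonholed.

Several ideas are borrowed. Choosing one good point after $V$ has been fixed is the strategy of Lutz and Stull. The bound for $\Tbar$ is Kaufman's calculation \cite{K}, and the sum of $T$ over $p$ is essentially the pair count in Orponen's discretised projection theorem. The two lemmas in Section \ref{s:prelim} are standard. The contribution of this note is the choice of weights in \eqref{weights}, which lets these ingredients finish the proof directly.

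\section{Covers and potentials}\label{s:prelim}

The \emph{Hausdorff content} $\calH^{s}_{\infty}(A)$ is the infimum of $\sum_{i} \diam(U_{i})^{s}$ over countable covers $\{U_{i}\}$ of $A$, and $\Hd A = \inf\{s > 0 : \calH^{s}_{\infty}(A) = 0\}$. For a bounded set $F$, let $N(F,\delta)$ be the smallest number of balls of radius $\delta$ that cover $F$, and put $\Bd F = \limsup_{\delta \to 0} \log N(F,\delta)/\log (1/\delta)$. The \emph{packing dimension} $\Pd A$ is the infimum of $\sup_{i} \Bd F_{i}$ over countable covers of $A$ by bounded sets $F_{i}$.

\begin{definition}[$t$-sequences]
Let $t > 0$. A \emph{$t$-sequence} in a Euclidean space is a sequence $(P_{\delta})_{\delta \in \Delta}$ of finite, possibly empty, subsets such that $\sum_{\delta} \delta^{t}|P_{\delta}| < \infty$.
\end{definition}

The first lemma only unpacks the definitions. Closely related descriptions of the two dimensions are given by Cutler \cite{C} in terms of measures, and by Miyabe \cite{Mi} in terms of codes. Part (H) is also the opening step of the Katz--Tao lemma, as presented in \cite{O}.

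\begin{lemma}\label{covers}
Let $A$ be a subset of a Euclidean space.
\begin{itemize}
\item[(H)] If $\Hd A < t$, there is a $t$-sequence $(P_{\delta})$ such that each $x \in A$ lies in $P_{\delta}(\delta)$ for infinitely many $\delta$.
\item[(P)] If $\Pd A < t$, there is a $t$-sequence $(P_{\delta})$ such that each $x \in A$ lies in $P_{\delta}(\delta)$ for all but finitely many $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(H) Since $\calH^{t}_{\infty}(A) = 0$, for each $i \geq 1$ we can cover $A$ by balls whose radii $r_{ij} \in \Delta$ satisfy $\sum_{j} r_{ij}^{t} \leq 2^{-i}$. Let $P_{\delta}$ consist of the centres of all the balls of radius $\delta$ in these covers. Then $\sum_{\delta} \delta^{t}|P_{\delta}| \leq 1$, and each $x \in A$ lies in balls of arbitrarily small radius.

(P) Cover $A$ by bounded sets $F_{1},F_{2},\ldots$ with $\Bd F_{i} < t$, and choose $\delta_{i} \in \Delta$ so that $\sum_{\delta \leq \delta_{i}} \delta^{t}N(F_{i},\delta) \leq 2^{-i}$. For every $i$ with $\delta \leq \delta_{i}$, put into $P_{\delta}$ the centres of $N(F_{i},\delta)$ balls of radius $\delta$ covering $F_{i}$. Then $\sum_{\delta} \delta^{t}|P_{\delta}| \leq 1$, and $F_{i} \subset P_{\delta}(\delta)$ for all $\delta \leq \delta_{i}$.
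\end{proof}

The second lemma is the classical fact that a Riesz potential can be infinite only on a small set. The measure in it need not be related to $K$ in any way, and $K$ need not be measurable.

\begin{lemma}\label{potential}
Let $K \subset \R^{n}$ and $0 < s < \Hd K$. For every finite Borel measure $\mu$ on $\R^{n}$, there is a point $x \in K$ with $\int |x - y|^{-s} \, d\mu(y) < \infty$.
\end{lemma}

\begin{proof}
Fix $a \in (s,\Hd K)$, and take $M$ so large that $10^{a}\mu(\R^{n})/M < \calH^{a}_{\infty}(K)$. Suppose that every $x \in K$ is the centre of a ball with $0 < r \leq 1$ and $\mu(B(x,r)) > Mr^{a}$. By the $5r$-covering theorem \cite[Theorem 2.1]{Mat95}, there are countably many disjoint balls $B(x_{i},r_{i})$ among these such that the balls $B(x_{i},5r_{i})$ cover $K$. Then $\calH^{a}_{\infty}(K) \leq \sum_{i} (10r_{i})^{a} \leq 10^{a}\mu(\R^{n})/M$, a contradiction.

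So some $x \in K$ satisfies $\mu(B(x,r)) \leq Mr^{a}$ for all $0 < r \leq 1$. In particular $\mu(\{x\}) = 0$, and summing over dyadic annuli gives
\[ \int |x - y|^{-s} \, d\mu(y) \leq \mu(\R^{n}) + \sum_{\delta} (\delta/2)^{-s}M\delta^{a} < \infty. \qedhere \]
\end{proof}

Finally, for $z \in \R^{n} \setminus \{0\}$, $r > 0$ and $0 < \sigma \leq m$, we have
\begin{equation}\label{geom}
\gamma_{n,m}(\{V : |\pi_{V}(z)| \leq r\}) \lesssim (r/|z|)^{\sigma}.
\end{equation}
The case $\sigma = m$ is \cite[Lemma 3.11]{Mat95}. The other cases follow because the left hand side is at most $1$.

\section{Proofs of the main theorems}

Both theorems are consequences of the next statement.

\begin{prop}\label{prop}
Let $K \subset \R^{n}$, let $0 < s < \Hd K$, and let $(P_{\delta})$ be a $t$-sequence in $\R^{n}$. Then $\gamma_{n,m}$ almost every $V \in G(n,m)$ has the following property. If $(R_{\delta})$ is a $u$-sequence in $V$, and if for each $x \in K$ there are infinitely many $\delta$ with
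\begin{equation}\label{both}
x \in P_{\delta}(\delta) \quad \text{and} \quad \pi_{V}(x) \in R_{\delta}(\delta),
\end{equation}
then $u \geq \min\{s,m\} - 2(t - s)$.
\end{prop}

\begin{proof}
Write $\sigma := \min\{s,m\}$. For $p \in P_{\delta}$, define
\begin{align*}
T_{\delta}(p,V) & := |\{q \in P_{\delta} : |\pi_{V}(p - q)| \leq 4\delta\}|, \\
\Tbar_{\delta}(p) & := \int T_{\delta}(p,W) \, d\gamma_{n,m}(W).
\end{align*}
Both numbers are at least $1$. The function
\begin{equation}\label{goodV}
V \mapsto \sum_{\delta} \sum_{p \in P_{\delta}} \delta^{t} \, \frac{T_{\delta}(p,V)}{\Tbar_{\delta}(p)}
\end{equation}
has integral $\sum_{\delta} \delta^{t}|P_{\delta}| < \infty$, so it is finite almost everywhere. Fix any $V$ where it is finite, and let $(R_{\delta})$ be as in the statement.

Let $S_{\delta} := \{p \in P_{\delta} : \pi_{V}(p) \in R_{\delta}(2\delta)\}$. If $y \in R_{\delta}$, and exactly $k$ points of $P_{\delta}$ project into $B(y,2\delta)$, then each of these points has $T_{\delta}(p,V) \geq k$. Therefore
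\begin{equation}\label{tubes}
\sum_{p \in S_{\delta}} \frac{1}{T_{\delta}(p,V)} \leq |R_{\delta}|.
\end{equation}
Let $\mu$ be the measure obtained by placing, for every $\delta$ and every $p \in P_{\delta}$, the mass
\begin{equation}\label{weights}
\delta^{t} + \delta^{t} \, \frac{T_{\delta}(p,V)}{\Tbar_{\delta}(p)} + \delta^{u} \, \frac{\mathbf{1}_{S_{\delta}}(p)}{T_{\delta}(p,V)}
\end{equation}
at $p$. This measure is finite: the first term is summable because $(P_{\delta})$ is a $t$-sequence, the second by the choice of $V$, and the third by \eqref{tubes}. Lemma \ref{potential} now provides a point $x \in K$ with
\[ C := \int \big(1 + |x - y|^{-s}\big) \, d\mu(y) < \infty. \]
In particular, $x$ belongs to none of the sets $P_{\delta}$.

Let $\delta$ be a scale at which $x$ satisfies \eqref{both}, and pick $p \in P_{\delta}$ with $|x - p| \leq \delta$. Then $p \in S_{\delta}$, and $\mu(\{p\}) \leq C|x - p|^{s} \leq C\delta^{s}$. So the second and third terms of \eqref{weights} give
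\begin{equation}\label{two}
\frac{T_{\delta}(p,V)}{\Tbar_{\delta}(p)} \leq C\delta^{s - t} \quad \text{and} \quad \frac{1}{T_{\delta}(p,V)} \leq C\delta^{s - u}.
\end{equation}
Next, $|\pi_{W}(p - q)| \leq 4\delta$ implies $|\pi_{W}(x - q)| \leq 5\delta$. So \eqref{geom}, the first term of \eqref{weights}, and the inequality $|z|^{-\sigma} \leq 1 + |z|^{-s}$ give
\begin{equation}\label{third}
\Tbar_{\delta}(p) \lesssim \sum_{q \in P_{\delta}} \frac{\delta^{\sigma}}{|x - q|^{\sigma}} \leq \delta^{\sigma - t} \int \frac{d\mu(y)}{|x - y|^{\sigma}} \leq C\delta^{\sigma - t}.
\end{equation}
Multiplying the three inequalities in \eqref{two} and \eqref{third}, we obtain
\[ 1 \lesssim C^{3}\delta^{\sigma - 2(t - s) - u}. \]
This holds for arbitrarily small $\delta$, and $C$ does not depend on $\delta$. Hence the exponent is at most $0$, as claimed.
\end{proof}

\subsection{Proof of Theorem \ref{thmH}}
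The map $\pi_{V}$ is Lipschitz and takes values in an $m$-plane, so $\Hd \pi_{V}(K) \leq \min\{\Hd K,m\}$ for every $V$. It remains to prove \eqref{gap} for an arbitrary set $K$, and we may assume that $\Hd K > 0$.

Fix $0 < s < \Hd K$ and $t > \Pd K$. Apply Lemma \ref{covers}(P) to $K$ to get a $t$-sequence $(P_{\delta})$, and let $V$ have the property in Proposition \ref{prop}. Given any $u > \Hd \pi_{V}(K)$, apply Lemma \ref{covers}(H) to $\pi_{V}(K) \subset V$ to get a $u$-sequence $(R_{\delta})$. For each $x \in K$, the first condition in \eqref{both} holds for all small $\delta$, and the second for infinitely many $\delta$. So the proposition applies. Letting $u \searrow \Hd \pi_{V}(K)$, we find that
\[ \Hd \pi_{V}(K) \geq \min\{s,m\} - 2(t - s) \qquad \text{for $\gamma_{n,m}$ a.e. } V. \]
Now let $s \nearrow \Hd K$ and $t \searrow \Pd K$ along sequences. \qed

\subsection{Proof of Theorem \ref{thmP}}
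We may again assume that $\Hd K > 0$. Fix $0 < s < \Hd K < t$. Apply Lemma \ref{covers}(H) to $K$ to get a $t$-sequence $(P_{\delta})$, and let $V$ have the property in Proposition \ref{prop}. Given any $u > \Pd \pi_{V}(K)$, apply Lemma \ref{covers}(P) to $\pi_{V}(K) \subset V$ to get a $u$-sequence $(R_{\delta})$. This time the first condition in \eqref{both} holds for infinitely many $\delta$, and the second for all small $\delta$. The proposition yields
\[ \Pd \pi_{V}(K) \geq \min\{s,m\} - 2(t - s) \qquad \text{for $\gamma_{n,m}$ a.e. } V. \]
Now let $s \nearrow \Hd K$ and $t \searrow \Hd K$ along sequences. \qed

\end{document}
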